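\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}
\newcommand{\topic}[1]{\medskip\noindent$\quad\circ$\ \textbf{#1}\ }

\title[Neutral vortex arrays and resonant annuli]
{A Short Proof of the Uniqueness--Nonuniqueness Dichotomy\\
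for Neutral Vortex Arrays in $2$D Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hou, Qin, Song, and Zhang proved that every stationary array of neutral
radial vortices with $\norm{\omega_0}_{L^p}=O(\Theta(p))$ has a unique
planar Euler evolution if and only if
$\int^\infty\Theta(p)^{-1}\dd p=\infty$. We give a short proof of their
theorem in full, for arbitrary nondecreasing $\Theta$. The datum with two
evolutions is a single radial vortex made of concentric uniform annuli,
each with radius ratio $\sqrt2$. At this ratio, a nonlinear estimate for
the angular impulse of the two edges of an annulus has exactly the growth
rate of its unstable mode. The cascade then reduces to five scalar
differential inequalities. The proof needs no contour regularity,
invariant manifold, semigroup estimate, or numerical computation.
\end{abstract}

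\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The vorticity $\omega$ and velocity $u$ of an unforced ideal fluid in the
plane satisfy
\begin{equation}\label{eq:euler}
 \partial_t\omega+\Div(u\omega)=0,\qquad u=K*\omega,\qquad
 K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad x^\perp=(-x_2,x_1),
\end{equation}
or, in terms of the velocity and the pressure,
\begin{equation}\label{eq:momentum}
 \partial_tu+\Div(u\otimes u)+\nabla P=0,\qquad \Div u=0.
\end{equation}
Yudovich proved uniqueness for bounded vorticity \cite{Yud63}, and later
for vorticity whose $L^p$ norms grow very slowly with $p$ \cite{Yud95}.
It is now known that uniqueness can fail when all these norms are finite
\cite{Choi,Coi1,Coi2}. For steady states assembled from radial vortices of
zero circulation, Hou, Qin, Song, and Zhang \cite{HQSZ} found the exact
rate of growth at which the failure sets in.

The uniqueness half of their theorem is a brief energy argument. The other
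half rests on an analytic theory of contour dynamics with loss of radius,
an exact unstable orbit, a Laplace transform of the whole history of that
orbit, and a system of predicted exit times. This paper gives a proof in
which none of these appears.

\subsection{Statement of the results}

Let $p_0>2$, let $\Theta:[p_0,\infty)\to[1,\infty)$ be nondecreasing, and
put
\[
 Y^\Theta=\Big\{f:\sup_{p\ge p_0}\frac{\norm f_{p}}{\Theta(p)}<\infty\Big\},
 \qquad \mathcal I_\Theta=\int_{p_0}^\infty\frac{\dd p}{\Theta(p)}.
\]
The next three definitions are those of \cite{HQSZ}.

\begin{definition}[Neutral arrays]
A function $\omega_0\in\bigcap_{1\le p<\infty}L^p(\R^2)$ belongs to
$\mathscr S$ if it is a finite or countable sum
$\omega_0(x)=\sum_m\Omega_m(|x-c_m|)$, where each real profile $\Omega_m$
vanishes on $[\rho_m,\infty)$ and has
$\int_0^{\rho_m}\varrho\,\Omega_m(\varrho)\dd\varrho=0$, and the disks
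$B(c_m,\rho_m)$ are disjoint with bounded union.
\end{definition}

\begin{definition}[Lagrangian evolutions]
A triple $(\omega,u,X)$ is a Lagrangian Euler evolution of $\omega_0$ on
$[0,T]$ if the following hold. The vorticity is supported in a fixed
compact set and lies in $C([0,T];L^p)$ for $1\le p<\infty$. The velocity
$u=K*\omega$ is bounded and lies in $C([0,T];L^2)$. Equations
\eqref{eq:euler} and \eqref{eq:momentum} hold in distributions. Finally,
$X$ is a measure-preserving, almost everywhere invertible regular
Lagrangian flow of $u$, and $\omega(t,X(t,\cdot))=\omega_0$ almost
everywhere for each $t$. Flows that agree up to null sets are identified.
\end{definition}

\begin{definition}[Admissible velocities]
A bounded, divergence-free field $u$ on $[0,T]\times\R^2$ is an
energy-admissible solution with initial velocity $U\in L^2$ if it is weakly
continuous in $L^2$, has $u(0)=U$, satisfies \eqref{eq:momentum} against
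smooth compactly supported divergence-free tests, and obeys
$\norm{u(t)}_2\le\norm U_2$ for almost every $t$.
\end{definition}

\begin{theorem}[{The dichotomy of \cite{HQSZ}}]\label{thm:main}
Let $p_0$ and $\Theta$ be as above.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Suppose $\mathcal I_\Theta=\infty$ and
$\omega_0\in\mathscr S\cap Y^\Theta$. On any finite time interval, the only
bounded energy-admissible solution with initial velocity $U=K*\omega_0$ is
$U$ itself. Moreover, $\omega_0$ has exactly one Lagrangian Euler
evolution, and its vorticity is stationary.
\item Suppose $\mathcal I_\Theta<\infty$. Then some nonzero
$\omega_0\in\mathscr S\cap Y^\Theta$ has two Lagrangian Euler evolutions on
$[0,1]$, with vorticities $\omega^{\rm quiet}\equiv\omega_0$ and
$\omega^{\rm trig}$, such that
\begin{equation}\label{eq:gap}
 \int\phi_*\,\big(\omega^{\rm trig}(t_*)-\omega_0\big)\dd x\ge\gamma_*
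\end{equation}
for some real $\phi_*\in C_c^\infty(\R^2)$, $t_*\in(0,1)$, and
$\gamma_*>0$. Along both, the kinetic energy is constant, and so is
$\int\beta(\omega)\dd x$ for every Borel $\beta$ with $\beta(0)=0$ and
$\beta(\omega_0)\in L^1$. In particular, both satisfy
$\norm{\omega(t)}_p=\norm{\omega_0}_p\le C_\Theta\Theta(p)$ for $p\ge p_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our datum in (ii) differs from that of \cite{HQSZ}. It is one neutral
radial vortex, so the same integral decides uniqueness among radial members
of $\mathscr S$. As in \cite{HQSZ}, nothing is claimed about the sharpness
of Yudovich's condition for general data.
\end{remark}

\subsection{Relation to earlier work}\mbox{}

\topic{The original proof.}
Section~\ref{sec:unique} is a condensed form of the uniqueness argument in
\cite{HQSZ}, which adapts Yudovich's energy method; we claim no new idea
there. For nonuniqueness we also keep the outline of \cite{HQSZ}: perturb
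the finest scale of a truncated array, pass the instability to successively
larger scales, and take a limit. Two further ideas come from that paper.
Neighboring amplitudes have ratio close to one, so that the growth phase of
a vortex dominates its effect on the next. The waiting vortices are
measured together, with weights given by their multipole moments.

\topic{Concentric rings.}
The construction closest to ours is Coiculescu's \cite{Coi1,Coi2}. He uses
concentric unstable rings with slowly and geometrically increasing
amplitudes, a discrete rotational symmetry, an outward relay of the
instability, and a nonradial moment that survives the limit. Our array has
this architecture. His ring is smooth, and its spectrum is located by
interval arithmetic; semigroup and Sobolev estimates then control the
nonlinear evolution. His datum has infinite energy and $L^p$ norms growing
exponentially in $p$, so his theorem does not give
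Theorem~\ref{thm:main}(ii). According to the account in \cite{HQSZ},
concentric profiles also occur in the Hexagon manuscript, which we have not
consulted.

\topic{Other nonuniqueness mechanisms.}
Choi \cite{Choi} and, independently, Hou, Qin, Song, and Zhang
\cite{HQSZ2} build cascades from quadrupoles that split into dipoles. In
the forced equation, nonuniqueness from an unstable radial vortex is due to
Vishik \cite{Vis}. Castro, Faraco, Mengual, and Solera \cite{CFMS}
simplified his proof by starting from a piecewise constant vortex.

\topic{Annular patches and angular impulse.}
The linear instability of a uniform annulus is classical; see Michalke and
Timme \cite{MT}. The angular impulse is a familiar measure of the distance
from a patch to a disk in \emph{stability} theory; see Wan and Pulvirenti
\cite{WP}, Dritschel \cite{Dri}, and Sideris and Vega \cite{SV}. At the
linear level, \cite{Coi1} bounds growth rates by the coupling between the
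rising and falling parts of a profile. The new ingredients here are the
sharp nonlinear impulse inequality for an unstable annulus
(Lemma~\ref{lem:dynamics}), the induction that it makes possible
(Proposition~\ref{prop:step}), and a direct choice of scales
(Section~\ref{sec:scales}).

\subsection{Strategy of the proof}\mbox{}

\topic{An annulus in exact resonance.}
Take unit vorticity on $\{\frac12<|x|^2<1\}$ and perturb it with fourfold
symmetry. In the fourth angular mode, the waves on the two edges have the
same frequency. A combination $z$ of their amplitudes therefore grows at
the full rate allowed by their coupling:
\begin{equation}\label{eq:lambda}
 z'\approx\lambda z,\qquad \lambda=\frac18-\frac i2.
\end{equation}

\topic{One number for the rest of the perturbation.}
Let $M^2$ be the total excess angular impulse of the two material disks
bounded by the edges, normalized so that $|z|\le M$. A patch cannot change
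its own angular impulse, so $M$ responds only to the interaction between
the edges, whose kernel is smooth. This gives, to leading order,
$M'\le\frac1{32}M+\frac3{32}|z|$. Thus $M$ never grows faster than the
unstable mode, and $M/|z|$ relaxes toward $1$. The regularity of the edges
plays no role.

\topic{Passing the instability outward.}
Let a second ring surround the first, with size $1/q\gg1$ and amplitude
$1-\delta$. Write its unstable coordinate as $q^6\xi$. Then
$\xi'\approx(1-\delta)\lambda\xi+\frac{17}{16}z$, so $\xi/z$ approaches
$17/(16\delta\lambda)$. When $|z|$ reaches $\delta^{1/2}$, we have
$|\xi|\ge\delta^{-1/2}$. From then on, the size and strength of the inner
ring are too small for any motion of it to stop the growth of $\xi$. We
need not follow that ring any further.

\topic{The envelope.}
A ring of amplitude $A_n$ whose inner neighbor is smaller by the factor
$q_n$ passes the instability on in time $O(A_n^{-1}\log(1/q_n))$. We let
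$\log(1/q_{n-1})$ be essentially the exponent at which $\Theta$ reaches
$A_n$. This puts the datum in $Y^\Theta$ and bounds the total time by
$C(1+p_0+\mathcal I_\Theta)$.

\subsection{Notation, standard tools, and organization}

We write $\norm\cdot_p$ for the norm of $L^p(\R^2)$, identify $\R^2$ with
$\C$, and set $\theta=\arg x$. Differential inequalities are understood
almost everywhere in time. Only the following classical results are used.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3em]
\item\label{T1} \emph{Biot--Savart estimates} \cite{MB,Stein}. We have
$\norm{K*f}_\infty\le C(\norm f_1+\norm f_4)$,
$\norm{K*f}_\infty\le C(\norm f_1\norm f_\infty)^{1/2}$, and
$\norm{\nabla K*f}_p\le C_p\norm f_p$ for $1<p<\infty$. If $f$ is radial,
then $K*f(x)=K(x)\int_{|y|<|x|}f$.
\item\label{T2} \emph{Yudovich's theorem} \cite{Yud63}, \cite[Chapter
8]{MB}. A bounded, compactly supported vorticity has a unique global
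evolution in $L^1\cap L^\infty$. Its velocity is continuous in $(t,x)$ and
generates a unique flow of area-preserving homeomorphisms, which transports
the vorticity.
\item\label{T3} \emph{DiPerna--Lions theory} \cite[Sections II--III]{DL},
\cite{Amb}. A bounded divergence-free field $u$ with
$\nabla u\in L^\infty(0,T;L^4)$ has a unique regular Lagrangian flow $X$,
which preserves measure and is invertible almost everywhere. For
$f_0\in L^4$, the only solution in $L^\infty(0,T;L^4)$ of
$\partial_tf+\Div(uf)=0$ with datum $f_0$ is $f_0\circ X(t)^{-1}$. It lies
in $C([0,T];L^p)$ whenever $f_0\in L^p$ and $1\le p<\infty$.
\end{enumerate}

Section~\ref{sec:unique} treats uniqueness. Section~\ref{sec:ring} studies
one ring, and Section~\ref{sec:array} a finite array of rings.
Section~\ref{sec:scales} fits the radii to $\Theta$, and
Section~\ref{sec:limit} takes the limit and proves Theorem~\ref{thm:main}.

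\section{Uniqueness for neutral arrays}\label{sec:unique}

\subsection{Weak solutions and energy}

Let $\mathbb P$ be the orthogonal projection of $L^2$ onto divergence-free
fields.

\begin{lemma}\label{lem:energy}
\textup{(a)} Let $u\in L^\infty(0,T;H^1\cap L^\infty)$ be divergence free,
and suppose that $\omega=\curl u$ solves $\partial_t\omega+\Div(u\omega)=0$.
Then $\partial_tu=-\mathbb P(u\cdot\nabla u)\in L^\infty(0,T;L^2)$, and
$\norm{u(t)}_2$ is constant. In particular, the velocity of every
Lagrangian Euler evolution is energy-admissible.

\textup{(b)} Let $\omega_0\in\bigcap_{1\le p<\infty}L^p$ have integral
zero. Every solution $\omega\in L^\infty(0,T;L^4)$ of \eqref{eq:euler} with
datum $\omega_0$ and support in a fixed ball defines a Lagrangian Euler
evolution.
\end{lemma}

\begin{proof}
(a) For $\eta\in C_c^\infty(0,T)$, the field
$\int(\eta'u-\eta\,\mathbb P(u\cdot\nabla u))\dd t$ lies in $L^2$ and has
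zero divergence. It has zero curl because
$\curl(u\cdot\nabla u)=\Div(u\omega)$. Hence it vanishes. Since
$|u|^2\in H^1$, we get
$\frac{\mathrm d}{\mathrm dt}\norm u_2^2=-\int u\cdot\nabla|u|^2=0$. For a
Lagrangian evolution, the $H^1$ bound follows from \ref{T1}.

(b) By \ref{T1}, $u$ is bounded and $\nabla u\in L^\infty_t(L^2\cap L^4)$.
Then \ref{T3} supplies the flow, exact transport, and continuity in each
$L^p$. The integral of $\omega(t)$ stays zero, so $u=O(|x|^{-2})$ at
infinity, uniformly in time. Thus (a) applies and gives
\eqref{eq:momentum} and $u\in C([0,T];L^2)$.
\end{proof}

\subsection{The strain of a neutral array}

\begin{lemma}\label{lem:strain}
Let $\omega_0\in\mathscr S$, $U=K*\omega_0$, and
$S=\frac12(\nabla U+\nabla U^{\mathsf T})$. Then $U\in H^1\cap L^\infty$
has compact support, $\Div(U\omega_0)=0$, and, in the operator norm,
$\norm S_p\le\frac32\norm{\omega_0}_p$ for $2\le p<\infty$.
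\end{lemma}

\begin{proof}
With $\varrho=|x-c_m|$, the $m$th vortex $\omega_m$ has velocity
\[
 U_m=g_m(\varrho)(x-c_m)^\perp,\qquad
 g_m(\varrho)=\int_0^1s\,\Omega_m(s\varrho)\dd s,
\]
which vanishes for $\varrho\ge\rho_m$ by neutrality. The series
$\sum\omega_m$ converges in $L^1\cap L^4$. By \ref{T1}, $U$ equals $U_m$ in
the $m$th disk, vanishes off the disks, and has $\nabla U\in L^p$. In
particular, $\nabla U=0$ almost everywhere off the disks. For a test
function $\phi$, integration in the angle gives
$\int\omega_mU_m\cdot\nabla\phi=0$, and summation gives
$\Div(U\omega_0)=0$.

Since $2g_m+\varrho g_m'=\Omega_m$, in the $m$th disk we have
$|S|=\frac12\varrho|g_m'|=|\frac12\Omega_m-g_m|$. Minkowski's inequality
gives
$\norm{g_m(|\cdot|)}_p\le\norm{\omega_m}_p\int_0^1s^{1-2/p}\dd s
\le\norm{\omega_m}_p$. It remains to sum $p$th powers over the disks.
\end{proof}

By Lemma~\ref{lem:energy}, each $\omega_0\in\mathscr S$ therefore has a
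stationary Lagrangian evolution, and $\mathbb P(U\cdot\nabla U)=0$.

\subsection{The relative energy}

\begin{proposition}\label{prop:unique}
If $\mathcal I_\Theta=\infty$ and $\omega_0\in\mathscr S\cap Y^\Theta$,
every bounded energy-admissible solution $u$ with initial velocity
$U=K*\omega_0$ equals $U$.
\end{proposition}

\begin{proof}
Put $v=u-U$. Testing the equation with mollifications of $U$, and using
$u\otimes u\in L^\infty_tL^2$, we obtain
\[
 \int u(t)\cdot U-\norm U_2^2=\int_0^t\!\!\int(u\cdot\nabla U)\cdot u
 =\int_0^t\!\!\int v\cdot Sv.
\]
The second equality holds because
$\int(u\cdot\nabla U)\cdot U=\frac12\int u\cdot\nabla|U|^2=0$ and
$\int(U\cdot\nabla U)\cdot v=0$. The energy inequality now yields, for
almost every $t$,
\[
 \norm{v(t)}_2^2\le F(t):=2\int_0^t\!\!\int|S||v|^2.
\]
The function $F$ is Lipschitz and nondecreasing, with $F(0)=0$. By
H\"older's inequality and Lemma~\ref{lem:strain},
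\[
 F'\le2\norm S_p\norm v_\infty^{2/p}\norm v_2^{2-2/p}
 \le C\,\Theta(p)F^{1-1/p}\qquad(p\ge p_0),
\]
with $C$ independent of $p$. Take $p=j$, an integer. While $F\le e^{-j}$ we
have $F'\le C\Theta(j)e^{1-j}$, so $F$ needs time at least $c/\Theta(j)$ to
rise from $e^{-j-1}$ to $e^{-j}$. Since $\Theta$ is nondecreasing and
$\mathcal I_\Theta=\infty$, every tail of $\sum_j1/\Theta(j)$ diverges.
Hence $F\equiv0$, and weak continuity gives $u(t)=U$ for all $t$.
\end{proof}

\section{The resonant ring in an exterior field}\label{sec:ring}

In this section and the next, $C$ and the constants implicit in $O(\cdot)$
are absolute.

\subsection{Impulse and Fourier coordinates}

Set $r_+=1$ and $r_-=2^{-1/2}$, and let $B_\pm=B(0,r_\pm)$. The unit ring
is
\[
 \Omega=\ind_{B_+}-\ind_{B_-}.
\]
Its velocity is $g(|x|)x^\perp$, where $g$ is Lipschitz, $g=0$ on
$[0,r_-]$, and $g(r_+)=\frac14$. The two closed annuli
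$\cA_\pm=\{||x|-r_\pm|\le\frac1{10}\}$ are disjoint and lie in the interior
of $\cA=\{\frac12\le|x|\le2\}$.

A \emph{deformed ring} is a pair of measurable sets $D_\pm$, invariant
under $x\mapsto ix$, such that $\chi_\pm=\ind_{D_\pm}-\ind_{B_\pm}$
vanishes outside $\cA_\pm$. We put $w=\chi_+-\chi_-$ and define $M\ge0$ by
\begin{equation}\label{eq:M}
 M^2=\pi\sum_\pm\int\chi_\pm(x)\,(|x|^2-r_\pm^2)\dd x.
\end{equation}
Both integrands are nonnegative, and $M\le C$. The Fourier coefficients
$a_{\pm,l}=\int\chi_\pm e^{-il\theta}\dd x$ vanish unless $4$ divides $l$.
We abbreviate $a_\pm=a_{\pm,4}$ and set
\[
 z=\frac{a_+-ia_-}{\sqrt2},\qquad \tilde z=\frac{a_++ia_-}{\sqrt2}.
\]
Then $|z|^2+|\tilde z|^2=|a_+|^2+|a_-|^2$ and
$|z|^2-|\tilde z|^2=2\im(\overline{a_+}\,a_-)$.

\begin{lemma}\label{lem:static}
Every deformed ring satisfies
\begin{equation}\label{eq:bessel}
 \sum_{l\ge1}\big(|a_{+,l}|^2+|a_{-,l}|^2\big)\le M^2,\qquad
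 \norm{\chi_\pm}_1\le2M.
\end{equation}
If $F$ is Lipschitz on $\cA_\pm$, then
\begin{equation}\label{eq:freeze}
 \Big|\int\chi_\pm(x)\big(F(x)-F(r_\pm e^{i\theta})\big)\dd x\Big|
 \le C\operatorname{Lip}(F)M^2.
\end{equation}
Finally, $|z|\le M$ and
\begin{equation}\label{eq:output}
 \int w\,\overline x^{\,4}\dd x
 =\frac{4-i}{4\sqrt2}\,z+O\big((M^2-|z|^2)^{1/2}+M^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix one sign and drop it from the notation. In the coordinates $\theta$ and
$s=(|x|^2-r^2)/2$, the area element is $\dd s\dd\theta$. Also $|\chi|\le1$
and $s\chi\ge0$. Let $h_1(\theta)$ and $h_2(\theta)$ be the integrals of
$|\chi|$ in $s$ over $s>0$ and $s<0$. Placing these masses as close to
$s=0$ as possible shows that
\[
 J:=\int\chi\,(|x|^2-r^2)\dd x=\iint2|s||\chi|\dd s\dd\theta
 \ge\int_0^{2\pi}(h_1^2+h_2^2)\dd\theta.
\]
The real function $h=h_1-h_2$ has $h^2\le h_1^2+h_2^2$ and
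$\int he^{-il\theta}\dd\theta=a_l$. Bessel's inequality gives
$\sum_{l\ge1}|a_l|^2\le\pi J$, and the Cauchy--Schwarz inequality gives
$\norm\chi_1=\int(h_1+h_2)\dd\theta\le2\sqrt{\pi J}$. This proves
\eqref{eq:bessel}. Estimate \eqref{eq:freeze} follows from
$\int|\chi|\,\big||x|-r\big|\dd x\le J/r$.

By \eqref{eq:freeze}, the moment in \eqref{eq:output} is
$a_+-\frac14a_-+O(M^2)$. Now substitute $a_+=(z+\tilde z)/\sqrt2$ and
$a_-=i(z-\tilde z)/\sqrt2$, and use $|\tilde z|^2\le M^2-|z|^2$.
\end{proof}

\subsection{The evolution of a deformed ring}

Let $h$ be a bounded, compactly supported vorticity, and let
$\psi=\frac1{2\pi}\log|\cdot|*h$. The radial component of $K*h$ is
$-|x|^{-1}\partial_\theta\psi$. Integrating by parts in $\theta$ and using
\begin{equation}\label{eq:log}
 \log|x-y|=\log|x|-\sum_{l\ge1}\frac1l\Big(\frac{|y|}{|x|}\Big)^l
 \cos l(\arg x-\arg y)\qquad(|y|<|x|),
\end{equation}
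we find
\begin{equation}\label{eq:flux}
 \int_{\partial B_\pm}e^{-4i\theta}\,(K*h)\cdot\mathbf n
 =\frac i2\int h\,G_\pm,\qquad
 G_\pm(y)=\min\Big(\frac{|y|}{r_\pm},\frac{r_\pm}{|y|}\Big)^4e^{-4i\arg y}.
\end{equation}
Define the linear functional $\cF[h]=\frac i{2\sqrt2}\int h\,(G_+-iG_-)$.
By \eqref{eq:flux},
\begin{equation}\label{eq:input}
 |\cF[h]|\le C\sup_{\cA}|K*h|,\qquad\text{and}\qquad
 \cF[h]=\frac{4+i}{2\sqrt2}\int h\,\overline y^{\,4}\dd y
 \quad\text{if }\operatorname{supp}h\subset B_-.
\end{equation}

\begin{lemma}[Ring equations]\label{lem:dynamics}
Suppose that, on some time interval, $D_\pm(t)$ is a deformed ring
transported by a flow as in \ref{T2}, whose velocity on $\cA$ has the form
\[
 u=A\,K*(\Omega+w)+\gamma\frac{x^\perp}{|x|^2}+K*h.
\]
Here $|A|\le1$ and $\gamma$ are real constants, and $h(t)$ is uniformly
bounded with compact support. Put $f(t)=\sup_{\cA}|K*h(t)|$, and let
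$\lambda$ be as in \eqref{eq:lambda}. Then $M$ and $z$ are locally
Lipschitz, and
\begin{align}
 M'&\le\tfrac18|A|M+C(M^2+f),\label{eq:M-crude}\\
 M'&\le\tfrac1{32}M+\tfrac3{32}|z|+C(M^2+f)
       \qquad\text{if }A=1,\label{eq:M-sharp}\\
 z'&=A\lambda z+\cF[h]+O\big(M(M^{1/2}+|\gamma|+f)\big).\label{eq:z}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth near $\cA$, and extend it smoothly to the plane.
The flow preserves area, so the derivative of $\int_{D_\pm}\varphi$ is
$\int_{D_\pm}u\cdot\nabla\varphi$. The divergence theorem on $B_\pm$ gives
\begin{equation}\label{eq:transport}
 \frac{\mathrm d}{\mathrm dt}\int\chi_\pm\varphi
 =\int\chi_\pm\,u\cdot\nabla\varphi
   +\int_{\partial B_\pm}\varphi\,u\cdot\mathbf n.
\end{equation}

\emph{The impulse.} Take $\varphi=|x|^2-r_\pm^2$. The boundary term
vanishes, and the circular parts of $u$ do not contribute to the first
term. By \eqref{eq:bessel}, $K*h$ contributes $O(Mf)$. The field $K*w$
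enters through the kernel
\[
 k(x,y)=x\cdot K(x-y)=-\frac{x\cdot y^\perp}{2\pi|x-y|^2}
 =-\frac1{2\pi}\,\partial_\theta\log|x-y|.
\]
This kernel is antisymmetric and $O(|x-y|^{-1})$ on $\cA\times\cA$. Thus
the two self-interactions vanish, the two cross terms are equal, and
\[
 (M^2)'=-4\pi A\iint\chi_+(x)\chi_-(y)\,k(x,y)\dd x\dd y+O(Mf).
\]
On $\cA_+\times\cA_-$ the kernel is smooth. Applying \eqref{eq:freeze} in
each variable, we may replace $|x|$ by $r_+$ and $|y|$ by $r_-$ in $k$, at
a cost $O(M^3)$. By \eqref{eq:log}, the kernel then becomes
$-\frac1{2\pi}\sum_{l\ge1}2^{-l/2}\sin l(\arg x-\arg y)$. Therefore
\begin{equation}\label{eq:impulse}
 (M^2)'=A\sum_{l=4,8,\dots}2^{-l/2}\cdot
        2\im\big(\overline{a_{+,l}}\,a_{-,l}\big)+O(M^3+Mf).
\end{equation}
By \eqref{eq:bessel}, the sum has modulus at most $\frac14M^2$. Separating
the term $l=4$, we see that it is also at most
\[
 \tfrac14|z|^2+\tfrac1{16}(M^2-|z|^2)\le\tfrac1{16}M^2+\tfrac3{16}M|z|.
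\]
The first bound shows that $M$ is locally Lipschitz. Dividing by $2M$ gives
\eqref{eq:M-crude} and \eqref{eq:M-sharp} where $M>0$. At almost every zero
of $M$ we have $M'=0$, so they hold there as well.

\emph{The unstable coordinate.} Take $\varphi=e^{-4i\theta}$ in
\eqref{eq:transport}. By \ref{T1}, $\norm{K*w}_\infty\le CM^{1/2}$. Using
\eqref{eq:freeze} for the field $K*\Omega$, we find that the first term is
\[
 -4iA\,g(r_\pm)\,a_\pm+O\big(M(M^{1/2}+|\gamma|+f)\big).
\]
By \eqref{eq:flux}, the boundary term is $\frac i2\int(Aw+h)G_\pm$. The
functions $G_\pm$ are Lipschitz, so \eqref{eq:freeze} gives
\[
 \int wG_+=a_+-\tfrac14a_-+O(M^2),\qquad
 \int wG_-=\tfrac14a_+-a_-+O(M^2).
\]
Recall that $g(r_+)=\frac14$ and $g(r_-)=0$. Up to the error in
\eqref{eq:z}, we conclude that
\[
 a_+'=A\Big(-\frac i2a_+-\frac i8a_-\Big)+\frac i2\int hG_+,\qquad
 a_-'=A\Big(-\frac i2a_-+\frac i8a_+\Big)+\frac i2\int hG_-.
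\]
Subtracting $i$ times the second equation from the first gives
\eqref{eq:z}.
\end{proof}

\section{Finite arrays and the outward transfer}\label{sec:array}

\subsection{The finite data and the conclusion}

The construction has one small parameter $\delta\in(0,\frac12)$. Put
\[
 q_*=e^{-1/\delta^2},\qquad H=\log(1/\delta).
\]
Thus $q_*$ is smaller than any fixed power of $\delta$, and $H$ is larger
than any fixed constant, once $\delta$ is small. We shall decrease $\delta$
finitely many times. The constants $C$ do not depend on it. Consider radii
and amplitudes satisfying
\begin{equation}\label{eq:scales}
 R_0=1,\qquad 0<q_n:=\frac{R_{n+1}}{R_n}\le q_*,\qquad
 |A_0|\le1,\qquad A_n=(1-\delta)^{-n}\quad(n\ge1),
\end{equation}
and the radial vorticity
\begin{equation}\label{eq:datum}
 \omega_0(x)=\sum_{n\ge0}A_n\,\Omega(x/R_n).
\end{equation}
The free amplitude $A_0$ will be used to cancel the total circulation.

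Fix a cutoff $N\ge2$. For $n\le N$ let $D_{n,\pm}(0)=R_nB_\pm$, with one
exception: the outer edge of the last ring is perturbed, without change of
area, to
\[
 D_{N,+}(0)=\big\{|x|^2<R_N^2\big(1+\tfrac12q_N^5\cos4\theta\big)\big\}.
\]
Let $\omega^N$ be the solution given by \ref{T2} with datum
$\sum_{n\le N}A_n(\ind_{D_{n,+}(0)}-\ind_{D_{n,-}(0)})$, and let
$D_{n,\pm}(t)$ be the transported sets. By uniqueness, they remain
invariant under $x\mapsto ix$.

\begin{theorem}[Uniform departure]\label{thm:finite}
There is an absolute constant $\delta\in(0,\frac12)$ with the following
property. Suppose that \eqref{eq:scales} holds and that
\begin{equation}\label{eq:T0}
 T_0:=60\sum_{n\ge2}A_n^{-1}\log(1/q_n)<\infty.
\end{equation}
Then there are $\Phi\in C_c^\infty(\R^2\setminus\{0\};\C)$ and $c_0>0$ such
that, for every $N\ge2$ and some $t_N\in[0,T_0]$,
\[
 \Big|\int\Phi\,\big(\omega^N(t_N)-\omega_0\big)\dd x\Big|\ge c_0.
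\]
\end{theorem}

To formulate the induction, let
\[
 w_n=A_n\big(\ind_{D_{n,+}}-\ind_{D_{n,-}}-\Omega(\cdot/R_n)\big),\qquad
 v_n=K*w_n,\qquad
 d(t)=R_{N+1}+\int_0^t\Big\lVert\sum_{n\le N}v_n\Big\rVert_\infty\dd s.
\]
Each $w_n$ is fourfold symmetric and has integral zero, with
$|w_n|\le|A_n|$ and $\norm{w_n}_1\le\pi|A_n|R_n^2$. The velocity of the
unperturbed rings is tangent to circles about the origin. Hence the
distance of a particle from the origin changes by at most $d(t)-d(0)$ up to
time $t$. It follows that
\begin{equation}\label{eq:support}
 D_{n,\pm}(t)\,\triangle\,R_nB_\pm\subset
 \big\{\big||x|-R_nr_\pm\big|\le d(t)\big\}\qquad(n\le N).
\end{equation}

Let $M_k$ and $z_k$ be the quantities of Section~\ref{sec:ring} for the
pair $R_k^{-1}D_{k,\pm}$. Their formulas define continuous functions of
time. If $d\le R_n/10$, this pair is a deformed ring for every $k\le n$.
Put
\[
 W_n=\sum_{k\le n}\delta^{2(n-k)}\Big(\frac{R_k}{R_n}\Big)^6M_k.
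\]

\begin{definition}
Ring $n$ is \emph{primed} at a given time if, at that time,
\begin{equation}\label{eq:primed}
 d\le R_{n+1},\qquad \delta^{-1/3}q_n^6\le|z_n|\le q_n^5,\qquad
 W_n\le H|z_n|.
\end{equation}
\end{definition}

The lower bound on $|z_n|$ will let ring $n$ outrun any forcing from
inside. The upper bound gives it a long time to grow, and the last
condition controls the rings outside it. Nothing is assumed about the
shapes of the inner rings.

\begin{proposition}[One transfer]\label{prop:step}
Let $\delta$ be a sufficiently small absolute constant, and let
$2\le n\le N$. If ring $n$ is primed at time $t_0$, then ring $n-1$ is
primed at some time in $[t_0,\,t_0+60A_n^{-1}\log(1/q_n)]$.
\end{proposition}

\subsection{Five differential inequalities}

Fix $n$ and $t_0$ as in the proposition. Replace $\omega^N$ by
$A_n^{-1}\omega^N(t_0+t/A_n,R_nx)$. This divides all radii and $d$ by $R_n$
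and all amplitudes by $A_n$, and it does not affect \eqref{eq:primed}.
Until the proposition is proved, we may thus assume that
\[
 t_0=0,\qquad R_n=A_n=1,\qquad A_{n-1}=1-\delta,\qquad
 |A_k|\le1-\delta\quad(k<n).
\]
Write $q=q_n$, $z=z_n$, $M=M_n$, and $W=W_n$, and set
\[
 m_k=R_k^6M_k,\qquad Y=\sum_{k<n}\delta^{2(n-1-k)}m_k,\qquad
 \xi=R_{n-1}^6z_{n-1},\qquad b=q^2(q+d)^4.
\]
Then $W=M+\delta^2Y$ and $|\xi|\le Y$. The number $b$ will bound the
combined effect of all the inner rings.

\begin{lemma}\label{lem:system}
There is an absolute constant $C_0$ such that, with
$\cE=C_0(W^{3/2}+q_*W+b)$, the following hold as long as $d\le\frac1{10}$
and $W\le1$:
\begin{align}
 |z'-\lambda z|&\le\cE,\label{eq:s1}\\
 M'&\le\tfrac1{32}M+\tfrac3{32}|z|+\cE,\label{eq:s2}\\
 Y'&\le\big(\tfrac18-\tfrac\delta{16}\big)Y+CM+\cE,\label{eq:s3}\\
 \big|\xi'-(1-\delta)\lambda\xi-\tfrac{17}{16}z\big|
   &\le C(M^2-|z|^2)^{1/2}+\cE,\label{eq:s4}\\
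 d'&\le C(q+W^{1/2}).\label{eq:s5}
\end{align}
\end{lemma}

\begin{proof}
For $k\le n$ we have $R_k^{-2}\le\delta^{2(n-k)}$. Together with
\eqref{eq:bessel}, this gives
\begin{equation}\label{eq:Mk}
 M_k\le R_k^{-4}W,\qquad \norm{w_k}_1\le4R_k^2M_k.
\end{equation}
By \ref{T1}, $\norm{v_k}_\infty\le CR_kM_k^{1/2}\le CR_k^{-1}W^{1/2}$ for
$k\le n$, while $\norm{v_k}_\infty\le CA_kR_k$ for $k>n$. Summing these
geometric series proves \eqref{eq:s5}.

\emph{Fields between rings.} In complex notation,
$\overline{K(x)}=1/(2\pi ix)$. Averaging over the four rotations, and then
using $\int w_j=0$, we get, off the support of $w_j$,
\[
 2\pi i\,\overline{v_j(x)}=\int\frac{x^3}{x^4-y^4}\,w_j(y)\dd y
 =\int\frac{y^4}{x(x^4-y^4)}\,w_j(y)\dd y.
\]
By \eqref{eq:support}, $w_j$ is supported in $R_j\cA$ for $j\le n$. For
$j>n$ it is supported in $\{|y|\le q+d\}$, where $q+d\le\frac14$, and
$\sum_{j>n}\norm{w_j}_1\le Cq^2$. Fix $k\le n$. Using the first formula for
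$j<k$ and the second for $j>k$, we obtain, on $R_k\cA$,
\begin{equation}\label{eq:fields}
 R_k^5\sum_{j<k}|v_j|\le CI_k,\qquad
 R_k^5|v_j|\le Cm_j\quad(k<j\le n),\qquad
 R_k^5\sum_{j>n}|v_j|\le Cb,
\end{equation}
where $I_k=\sum_{j<k}(R_k/R_j)^8m_j$. Exchanging the order of summation
gives
\begin{equation}\label{eq:Ik}
 \sum_{k\le n}\delta^{2(n-k)}I_k
 \le W\sum_{l\ge1}\Big(\frac{q_*^8}{\delta^2}\Big)^l\le\delta^2q_*W.
\end{equation}
In particular, $I_n$ and $I_{n-1}$ are at most $q_*W$.

After dividing lengths by $R_k$, Lemma~\ref{lem:dynamics} applies to ring
$k$ with $A=A_k$ and $h=h_k:=\sum_{j\ne k}w_j(R_k\,\cdot)$. Indeed, the
unperturbed outer rings induce no velocity on $\cA$, and the unperturbed
inner rings induce $\gamma_kx^\perp/|x|^2$ with $|\gamma_k|\le Cq_*^2$. By
\eqref{eq:fields}, the quantity $f_k=\sup_{\cA}|K*h_k|$ satisfies
$R_k^6f_k\le C(b+I_k+\sum_{k<j\le n}m_j)$. From \eqref{eq:Ik} and
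$\sum_{k<j}\delta^{2(n-1-k)}\le2\delta^{2(n-j)}$ we deduce
\begin{equation}\label{eq:fk}
 f_n\le C(b+q_*W),\qquad
 \sum_{k<n}\delta^{2(n-1-k)}R_k^6f_k\le C(b+W).
\end{equation}

\emph{Ring $n$.} Inequalities \eqref{eq:s1} and \eqref{eq:s2} follow from
\eqref{eq:z}, \eqref{eq:input}, \eqref{eq:M-sharp}, and the first bound in
\eqref{eq:fk}, since $M\le W\le1$.

\emph{The outer rings.} For $k<n$, \eqref{eq:Mk} gives $M_k\le q_*^4$.
Summing \eqref{eq:M-crude} with the weights of $Y$ and using \eqref{eq:fk},
we get
\[
 Y'\le\Big(\frac{1-\delta}8+Cq_*^4\Big)Y+C(b+M+\delta^2Y).
\]
This implies \eqref{eq:s3} for small $\delta$.

\emph{Ring $n-1$.} Multiply \eqref{eq:z} for this ring by $R_{n-1}^6$.
Since $f_{n-1}\le Cq_*^6$ by \eqref{eq:fk}, the error term is at most
$Cq_*^2m_{n-1}\le Cq_*^2\delta^{-2}W\le Cq_*W$. In the forcing, apply the
identity in \eqref{eq:input} to $w_n$, and the inequality there to the
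remaining sources. By \eqref{eq:fields},
\[
 R_{n-1}^6\cF[h_{n-1}]
 =\frac{4+i}{2\sqrt2}\int w_n\,\overline x^{\,4}\dd x+O(b+I_{n-1}).
\]
Now \eqref{eq:s4} follows from \eqref{eq:output}, because
$\frac{4+i}{2\sqrt2}\cdot\frac{4-i}{4\sqrt2}=\frac{17}{16}$.
\end{proof}

\subsection{The transfer step}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Write $Z=|z|$. Let $\tau$ be the supremum of the times up to which
\begin{equation}\label{eq:boot}
 d\le\tfrac1{10},\qquad \cE\le\tfrac1{100}Z,\qquad W\le H^2Z,\qquad
 Z\le\delta^{1/2}.
\end{equation}
At time zero, \eqref{eq:primed} gives $b\le16q^6$ and
$\cE/Z\le C(H^{3/2}q^{5/2}+q_*H+\delta^{1/3})$. So all four inequalities
hold strictly, and $\tau>0$. They imply $W\le1$, and hence
Lemma~\ref{lem:system} applies up to time $\tau$. Set $\varepsilon=\cE/Z$.

\emph{Step 1: growth and size of the errors.} By \eqref{eq:s1},
$|Z'-Z/8|\le\varepsilon Z$, so $Z/10\le Z'\le Z/4$. Consequently,
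\begin{equation}\label{eq:growth}
 Z(t)\ge\delta^{-1/3}q^6e^{t/10},\qquad \tau\le60\log(1/q),\qquad
 \int_0^tZ^{1/2}\dd s\le20Z(t)^{1/2}.
\end{equation}
Integrating \eqref{eq:s5} from $d(0)\le q$ gives
\begin{equation}\label{eq:d}
 q+d\le C\big(q(1+t)+HZ^{1/2}\big)
 \le C\big(q\log(1/q)+H\delta^{1/4}\big)<\tfrac1{20}.
\end{equation}
In particular, $b\le Cq^6(1+t)^4+Cq^2H^4Z^2$. Dividing $\cE$ by $Z$ and
using \eqref{eq:growth}, we obtain
\[
 \varepsilon\le\varepsilon_0+\delta^2,\qquad
 \varepsilon_0=C\big(H^3Z^{1/2}+\delta^{1/3}(1+t)^4e^{-t/10}\big).
\]
The supremum and the integral of $\varepsilon_0$ over $[0,\tau]$ are both
at most $C(H^3\delta^{1/4}+\delta^{1/3})$. For small $\delta$, it follows
that
\begin{equation}\label{eq:eps}
 \varepsilon\le\delta^{1/5}<\tfrac1{100},\qquad
 \int_0^\tau\varepsilon_0\dd t\le\delta^{1/5}.
\end{equation}
Gronwall's inequality therefore takes the following form on $[0,\tau]$. If
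$P,Q\ge0$ and $P'\le(-\frac\delta{16}+\varepsilon)P+Q$, then
\begin{equation}\label{eq:gronwall}
 P(t)\le2e^{-\delta t/32}P(0)+2\int_0^te^{-\delta(t-s)/32}Q(s)\dd s.
\end{equation}

\emph{Step 2: the unstable coordinate dominates.} Let $\alpha=M/Z-1\ge0$
and $\nu=Y/Z$. Initially $\alpha\le H$ and $\nu\le H\delta^{-2}$. By
\eqref{eq:s2} and \eqref{eq:s3},
\[
 \alpha'\le-\tfrac3{32}\alpha+\varepsilon(2+\alpha)
        \le-\tfrac1{16}\alpha+2\varepsilon,\qquad
 \nu'\le\big(-\tfrac\delta{16}+\varepsilon\big)\nu+C(1+\alpha).
\]
Integrating the first inequality, and then applying \eqref{eq:gronwall} to
the second, we get
\begin{equation}\label{eq:ratios}
 \alpha\le He^{-t/16}+32\delta^{1/5},\qquad
 \nu\le CH\delta^{-2}e^{-\delta t/32}+C\delta^{-1}.
\end{equation}
Hence $W/Z=1+\alpha+\delta^2\nu\le CH<H^2$. With \eqref{eq:d} and
\eqref{eq:eps}, this shows that the first three inequalities in
\eqref{eq:boot} are strict at time $\tau$. Therefore
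$Z(\tau)=\delta^{1/2}$. Since $Z'\le Z/4$ and $Z(0)\le q_*^5$, we have
$\tau\ge\delta^{-2}$, and so
\begin{equation}\label{eq:forget}
 H\delta^{-2}e^{-\delta\tau/32}\le1,\qquad \nu(\tau)\le C\delta^{-1}.
\end{equation}

\emph{Step 3: the response of the next ring.} Let $\mu=\xi/z$ and
$\mu_*=17/(16\delta\lambda)$, so that $|\mu_*|=\sqrt{17}/(2\delta)$. By
\eqref{eq:s1} and \eqref{eq:s4},
\[
 \big|\mu'+\delta\lambda(\mu-\mu_*)\big|
 \le\varepsilon|\mu|+\varepsilon+C\sqrt{\alpha(2+\alpha)}.
\]
Using $\operatorname{Re}\lambda=\frac18$ and \eqref{eq:ratios}, we see that
$P=|\mu-\mu_*|$ satisfies
\[
 P'\le\big(-\tfrac\delta8+\varepsilon\big)P
   +C\big(\delta^{-1}\varepsilon_0+He^{-t/32}+\delta^{1/10}\big),\qquad
 P(0)\le\nu(0)+|\mu_*|\le CH\delta^{-2}.
\]
By \eqref{eq:gronwall}, \eqref{eq:eps}, and \eqref{eq:forget},
\[
 P(\tau)\le C\big(H\delta^{-2}e^{-\delta\tau/32}+\delta^{-4/5}
              +\delta^{-9/10}\big)\le C\delta^{-9/10}.
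\]
For small $\delta$ this gives $\delta^{-1}\le|\mu(\tau)|\le3\delta^{-1}$.
At time $\tau$ we thus have
\[
 \delta^{-1/2}\le|\xi|\le3\delta^{-1/2},\qquad
 Y=\nu Z\le C\delta^{-1/2}\le H|\xi|,\qquad d\le R_n.
\]
Since $z_{n-1}=q_{n-1}^6\xi$, $W_{n-1}=q_{n-1}^6Y$, and
$3\delta^{-1/2}q_{n-1}\le1$, ring $n-1$ is primed at time $\tau$. The bound
on $\tau$ in \eqref{eq:growth} becomes the asserted one when the scaling is
undone.
\end{proof}

\subsection{A fixed observable}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
At time zero, $d=R_{N+1}$ and $M_k=0$ for $k<N$. Integration in polar
coordinates gives $M_N=\sqrt2\,z_N=\frac\pi4q_N^5$. Hence ring $N$ is
primed. Applying Proposition~\ref{prop:step} for $n=N,\dots,2$, we find a
time $t_N\le T_0$ at which ring $1$ is primed.

Choose a smooth $\Phi_1$ supported in $\cA$, equal to
$e^{-4i\theta}/\sqrt2$ on $\cA_+$ and to $ie^{-4i\theta}/\sqrt2$ on
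$\cA_-$. Then $\int w\Phi_1=z$ for every deformed ring. Put
$\Phi=\Phi_1(\cdot/R_1)$. Since $d(t_N)\le R_2$, \eqref{eq:support} shows
that $\omega^N(t_N)-\omega_0=w_1(t_N)$ on the support of $\Phi$. Therefore
\[
 \Big|\int\Phi\,\big(\omega^N(t_N)-\omega_0\big)\dd x\Big|
 =A_1R_1^2|z_1(t_N)|\ge A_1R_1^2q_1^6=:c_0.\qedhere
\]
\end{proof}

\section{Fitting the radii to the envelope}\label{sec:scales}

Fix $\delta$ as in Theorem~\ref{thm:finite}, and suppose
$\mathcal I_\Theta<\infty$. Then $\Theta$ is unbounded, so for $n\ge1$ we
may define
\begin{equation}\label{eq:choice}
 p_n=\inf\{p\ge p_0:\Theta(p)\ge A_n\},\qquad
 R_n=q_*e^{-p_n}R_{n-1},\qquad A_0=-\sum_{n\ge1}A_nR_n^2,
\end{equation}
with $R_0=1$. Since $|A_0|\le\sum_{n\ge1}(2q_*^2)^n\le1$, these choices
satisfy \eqref{eq:scales}.

\begin{proposition}\label{prop:scales}
With the choices \eqref{eq:choice}, condition \eqref{eq:T0} holds, and the
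datum \eqref{eq:datum} belongs to $\mathscr S\cap Y^\Theta$.
\end{proposition}

\begin{proof}
If $p_0\le p<p_n$, then $A_n>\Theta(p)$. Summing a geometric series, we get
\[
 \sum_{n\ge1}\frac{p_n-p_0}{A_n}
 =\int_{p_0}^\infty\sum_{n:\,p_n>p}\frac1{A_n}\dd p
 \le\frac{\mathcal I_\Theta}\delta.
\]
As $\log(1/q_n)=\delta^{-2}+p_{n+1}$ and $A_{n+1}\le2A_n$ for $n\ge1$, this
proves \eqref{eq:T0}.

Now fix $p\ge p_0$. The sequence $(p_n)$ is nondecreasing, and $p_n<p$
implies $A_n\le\Theta(p)$. So the number $m$ of indices $n\ge1$ with
$p_n<p$ is finite, and $(1-\delta)^{-m}\le\Theta(p)$. For $n>m$ we have
$R_n\le e^{-(n-m)p}$. Hence
\[
 \norm{\omega_0}_p\le2+2\sum_{n\ge1}A_nR_n^{2/p}
 \le2+2(1-\delta)^{-m}\Big(\frac1\delta+\sum_{j\ge1}(2e^{-2})^j\Big)
 \le\frac4\delta\,\Theta(p).
\]
Finally, $\omega_0$ is radial and vanishes outside the unit disk, and its
integral $\frac\pi2\sum_{n\ge0}A_nR_n^2$ is zero. It is thus an array
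consisting of one neutral vortex.
\end{proof}

The rings of $\omega^N$ are disjoint and keep their areas. Consequently,
\begin{equation}\label{eq:uniform}
 \norm{\omega^N(t)}_p\le\norm{\omega_0}_p\quad(1\le p<\infty),\qquad
 \norm{\omega^N(0)-\omega_0}_1\le\pi\sum_{n\ge N}A_nR_n^2\longrightarrow0.
\end{equation}

\section{The limiting evolution and the main theorem}\label{sec:limit}

\subsection{Compactness}

Let $T=T_0+1$. By \eqref{eq:uniform} and \ref{T1}, the velocities
$u^N=K*\omega^N$ are uniformly bounded. The vorticities are therefore
supported in one ball $B$ for $0\le t\le T$. For each test function $\phi$,
the functions $t\mapsto\int\phi\,\omega^N(t)$ are uniformly Lipschitz. By
the Arzel\`a--Ascoli theorem and the $L^4$ bound, along a subsequence,
\begin{equation}\label{eq:weak}
 \omega^N(t)\rightharpoonup\omega(t)\quad\text{weakly in }L^4(B),
 \text{ uniformly for }t\in[0,T],
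\end{equation}
where $\omega$ is weakly continuous in time and $\omega(0)=\omega_0$. Since
$K(x-\cdot)\in L^{4/3}(B)$, the velocities converge boundedly and pointwise
to $u=K*\omega$. Thus $u^N\to u$ strongly in $L^2((0,T)\times B)$, and
$u^N\omega^N\to u\omega$ in distributions. Hence $\omega$ solves
\eqref{eq:euler} with datum $\omega_0$. By Lemma~\ref{lem:energy}, it is a
Lagrangian Euler evolution with constant kinetic energy.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The stationary evolution exists by Lemmas~\ref{lem:energy}
and~\ref{lem:strain}, and Proposition~\ref{prop:unique} gives uniqueness
among bounded energy-admissible solutions. By Lemma~\ref{lem:energy}(a),
every Lagrangian evolution of $\omega_0$ has velocity $U$, and hence
vorticity $\omega_0$. Its flow is unique by \ref{T3}.

(ii) Take the datum of Proposition~\ref{prop:scales}. It has the stationary
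evolution and the evolution $\omega$ just constructed. Along a further
subsequence, the times $t_N$ of Theorem~\ref{thm:finite} converge to some
$t_\infty\le T_0<T$. By \eqref{eq:weak},
\[
 \Big|\int\Phi\,\big(\omega(t_\infty)-\omega_0\big)\dd x\Big|\ge c_0.
\]
In particular, $t_\infty>0$. Multiply $\Phi$ by a unimodular constant so
that the integral is positive, and let $\phi_*$ be the real part of the
product. Finally, replace the datum by $T\omega_0$, and set
$\omega^{\rm trig}(t)=T\omega(Tt)$. This gives two evolutions on $[0,1]$
that satisfy \eqref{eq:gap} with $t_*=t_\infty/T$ and $\gamma_*=Tc_0$. Both
conserve energy by Lemma~\ref{lem:energy}(a). Both transport the datum by a
measure-preserving flow, so they conserve $\int\beta(\omega)\dd x$ and all
the $L^p$ norms.
\end{proof}

\begin{remark}
In the proof of (ii), the choice of $A_0$ serves only to make the datum
neutral and the energy finite. With $A_0=1$, Theorem~\ref{thm:finite}, the
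compactness argument, and \ref{T3} give a nonnegative radial datum in
$Y^\Theta$ with two exactly transported solutions of \eqref{eq:euler}. This
recovers, without computer assistance, the qualitative conclusion of
\cite{Coi1,Coi2}, for a piecewise constant ring in place of a smooth one.
\end{remark}

\medskip
\noindent{\bf Disclosure.} This paper was written by an AI system. No step
of the proof relies on machine computation.

\end{document}
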